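\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\jj}{\langle j\rangle}

\begin{document}
\title[Global stability and its breakdown]{Global stability of the endemic equilibrium and its breakdown in SIS epidemic models with cross-diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two frequency-dependent SIS models in which susceptible individuals are repelled by infected ones with sensitivity $\chi$. When the transmission and recovery rates satisfy $\beta=r\gamma$ with $r>1$, the endemic equilibrium of the model with conserved population is known to be globally stable for $\chi<M_0\sqrt{d_S}$. We show that the restriction on $\chi$ cannot be dropped. On every smooth bounded domain of dimension $n\ge2$, and for every $r>1$, there is a smooth $\gamma$ for which positive time-periodic solutions exist for all large $\chi$, although the equilibrium is linearly stable for every $\chi$. In the positive direction, we replace the geometric mean of $(r-1)d_S$ and $d_I$ in the known sufficient condition by their arithmetic mean, so that the admissible range of $\chi$ no longer collapses as $d_S\to0$. For constant coefficients we remove the restriction on $\chi$ in both models, provided that $n=1$ or $d_I/\beta$ exceeds a constant depending only on the domain.
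\end{abstract}
\maketitle

\section{Introduction}

We study the large-time behavior of the cross-diffusive SIS system
\begin{equation}\label{M1}
\begin{cases}
S_t=d_S\Delta S+\chi\nabla\cdot(S\nabla I)-\beta(x)\dfrac{SI}{S+I}+\gamma(x)I,&x\in\Omega,\ t>0,\\[2mm]
I_t=d_I\Delta I+\beta(x)\dfrac{SI}{S+I}-\gamma(x)I,&x\in\Omega,\ t>0,\\[1mm]
\partial_\nu S=\partial_\nu I=0,&x\in\partial\Omega,\ t>0,
\end{cases}
\end{equation}
and of its counterpart with a linear source,
\begin{equation}\label{M2}
\begin{cases}
S_t=d_S\Delta S+\chi\nabla\cdot(S\nabla I)+\Lambda-S-\beta\dfrac{SI}{S+I}+\gamma I,&x\in\Omega,\ t>0,\\[2mm]
I_t=d_I\Delta I+\beta\dfrac{SI}{S+I}-\gamma I,&x\in\Omega,\ t>0,\\[1mm]
\partial_\nu S=\partial_\nu I=0,&x\in\partial\Omega,\ t>0.
\end{cases}
\end{equation}
The habitat $\Omega\subset\mathbb R^n$ is a smooth bounded domain. The susceptible and infected densities $S$ and $I$ diffuse at rates $d_S,d_I>0$, and $\chi>0$ measures how strongly the susceptible avoid the infected. In \eqref{M1} the transmission rate $\beta$ and the recovery rate $\gamma$ are positive and H\"older continuous on $\Ob$. In \eqref{M2} we take $\beta,\gamma,\Lambda$ to be positive constants. The initial data $S_0\in C(\Ob)$ and $I_0\in W^{1,\infty}(\Omega)$ are nonnegative, with $I_0\not\equiv0$. System \eqref{M1} conserves the total population $N=\io(S+I)$. An endemic equilibrium (EE) is a positive steady state. We call it globally stable if every solution, with the same $N$ in the case of \eqref{M1}, converges to it uniformly.

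For $\chi=0$, system \eqref{M1} is the model of Allen et al.\ \cite{ABLN}, who showed that a unique EE exists when the basic reproduction number $\mathcal R_0$ exceeds one. Peng and Liu \cite{PL} proved its global stability when $d_S=d_I$, and also when
\begin{equation}\label{prop}
\beta=r\gamma\quad\text{for a constant }r>1.
\end{equation}
In the latter case $\mathcal R_0=r$, and the EE is
\begin{equation}\label{EE}
(\hat S,\hat I)=\frac{N}{r|\Omega|}\,(1,r-1).
\end{equation}
Local stability in other regimes is treated in \cite{BDLZ}. Recently Li, Song, Zhang and Zhou \cite{LSZZ} found non-proportional rates for which the EE is unstable, and obtained periodic solutions by Hopf bifurcation.

The models with $\chi>0$ were analyzed by Li, Peng and Xiang \cite{LPX}, who established boundedness and threshold dynamics for every $\chi$. Under \eqref{prop} they proved that the EE is globally stable if $\chi<M_0\sqrt{d_S}$, with $M_0$ independent of $d_S$ \cite[Theorems 3.6 and 6.2]{LPX}. The condition behind their Lyapunov argument is
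\begin{equation}\label{old}
\chi\sup_{t>0}\|I(\cdot,t)\|_\infty<2\sqrt{(r-1)d_Sd_I}.
\end{equation}
Later work on cross-diffusive SIS systems, such as \cite{CW,LX,LSTZ}, concerns other incidence or movement laws, and we know of no improvement of \eqref{old}.

Repulsion is usually regarded as a homogenizing mechanism. Moreover, under \eqref{prop} the EE of \eqref{M1} is linearly stable for every $\chi$ (Proposition \ref{lin}). One might therefore expect the smallness of $\chi$ to be a technical assumption. Our main result, Theorem \ref{per}, shows that it is not. For every domain with $n\ge2$ and every $r>1$ there is a smooth $\gamma$ such that, whatever $d_S,d_I$ and $N$ are, \eqref{M1} has a positive nonstationary periodic solution for all large $\chi$. These solutions do not arise from a loss of linear stability. Strong repulsion turns \eqref{M1} into a weakly damped wave system, and in a suitable heterogeneous environment two modes in $1:2$ resonance amplify each other. This mechanism is known in wave theory as explosive resonance \cite{Craik}.

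We also enlarge the known region of global stability in two ways. For \eqref{M1} with arbitrary $\gamma(x)$, Theorem \ref{weak} replaces \eqref{old} by
\begin{equation}\label{new}
\chi\limsup_{t\to\infty}\|I(\cdot,t)\|_\infty<(r-1)d_S+d_I.
\end{equation}
The resulting bound on $\chi$ is of order $1+d_S$ instead of $\sqrt{d_S}$. For constant coefficients, Theorems \ref{hom} and \ref{source} give global stability in both models for \emph{every} $\chi>0$, if $n=1$ or if $d_I\ge K_\Omega\beta$ for a constant $K_\Omega$ depending only on $\Omega$. Two cases with large $\chi$ are not settled here: nonconstant $\gamma$ with $n=1$, and constant coefficients with $n\ge2$ and $d_I<K_\Omega\beta$.

Section 2 proves the criterion \eqref{new} and the linear stability. Section 3 treats \eqref{M1} with constant coefficients. Section 4 constructs the resonant environment, and Section 5 the periodic solutions. Section 6 deals with \eqref{M2}.

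\section{Stability of EE in a Heterogeneous Environment}

We assume \eqref{prop} throughout, and write
\[
a=r-1,\qquad D=d_S+d_I,\qquad \beta^*=\max_{\Ob}\beta,\qquad \varphi(S,I)=\frac{I(aS-I)}{S+I}.
\]
The reaction term in the $I$-equation is then $\gamma\varphi$. The Neumann eigenvalues of $-\Delta$ are $0=\mu_0<\mu_1\le\cdots$. We shall use the following facts from \cite[Theorems 2.3, 3.7, 6.3 and the proof of Theorem 3.6]{LPX}.

\begin{lemma}\label{known}
Each of \eqref{M1} and \eqref{M2} has a unique global classical solution. On $\Ob\times[1,\infty)$ both components are bounded away from zero. For some $\alpha\in(0,1)$ they are bounded in $C^{2+\alpha,1+\alpha/2}(\Ob\times[t,t+1])$, uniformly in $t\ge1$.
\end{lemma}

The orbit is thus precompact and uniformly continuous in $C^2(\Ob)^2$, and LaSalle's principle applies in the following form. If $\mathcal E$ and $\mathcal D\ge0$ are continuous functionals of positive pairs in $C^2(\Ob)^2$ and $\frac d{dt}\mathcal E\le-\mathcal D$ for large $t$, then $\mathcal D$ vanishes at every limit point of the solution.

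For any $C^2$ function $H(S,I)$, solutions of \eqref{M1} satisfy
\begin{equation}\label{id}
\frac d{dt}\io H(S,I)=-\io Q_H+\io\gamma\varphi\,(H_I-H_S),
\end{equation}
where
\[
Q_H=d_SH_{SS}|\nabla S|^2+(DH_{SI}+\chi SH_{SS})\nabla S\cdot\nabla I+(d_IH_{II}+\chi SH_{SI})|\nabla I|^2.
\]
The function used in \cite{LPX} has $H_{SI}=0$. Allowing a mixed derivative gives more room.

\begin{lemma}\label{entropy}
Let $0<M_1<M:=(ad_S+d_I)/\chi$. There are a $C^2$ function $H$ and a continuous function $b>0$ on $(0,M_1]$ such that, for $S>0$ and $0<I\le M_1$,
\[
Q_H\ge b(I)|\nabla I|^2,\qquad\text{and}\qquad \varphi\,(H_I-H_S)<0\ \text{ unless }aS=I.
\]
\end{lemma}

\begin{proof}
Put
\[
\tau=\frac{ad_S-d_I}{aD},\quad \kappa=\frac{a\tau}M,\quad \ell(I)=\Big(\frac aI-\kappa\Big)\Big(\frac1I+\kappa\Big),\quad y(I)=\frac Ia e^{\kappa I}.
\]
We have $1-\tau=rd_I/(aD)>0$ and $1+a\tau=rd_S/D>0$. So on $(0,M]$ the function $\ell$ is positive and strictly decreasing, and $y$ is strictly increasing. A computation gives $\chi+(d_I-d_S)\kappa=2rd_Sd_I/(DM)$, whence
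\begin{equation}\label{disc}
\frac{(D\kappa+\chi)^2}{4d_S}-d_I\kappa^2-\chi\kappa=\frac{(\chi+(d_I-d_S)\kappa)^2}{4d_S}=d_I\ell(M).
\end{equation}
Let
\[
m=\frac{\kappa^2}{\ell(M)}=\frac{a\tau^2}{(1-\tau)(1+a\tau)}.
\]
Let $\xi$ be continuous and nonincreasing, equal to $1$ on $(0,y(M_1)]$ and to $0$ on $[y(M),\infty)$. Choose $P$ with $P''(z)=z^{-m-2}\xi(z)$, and set $\Psi(z)=zP'(z)-P(z)$. Writing $z=Se^{\kappa I}$ and $y=y(I)$, we define
\[
H=e^{-\kappa I}P(z)+g(I),\qquad g'(I)=P'(y)-\kappa e^{-\kappa I}\Psi(y).
\]
Then $H_I=H_S$ on the line $aS=I$. For $I\le M_1$ we have $H_{SS}=e^{\kappa I}P''(z)$, $H_{SI}=\kappa SH_{SS}$ and
\[
H_{II}=\kappa^2S^2H_{SS}+e^{-\kappa I}\Big(\ell(I)y^{-m}-\kappa^2\int_y^z sP''(s)\,ds\Big).
\]
Completing the square and using \eqref{disc}, we obtain
\[
Q_H\ge d_Ie^{-\kappa I}\Big[\ell(I)y^{-m}-\ell(M)\Big(z^2P''(z)+m\int_y^zsP''(s)\,ds\Big)\Big]|\nabla I|^2.
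\]
The factor multiplying $\ell(M)$ equals $y^{-m}$ for $z\le y$, and is at most $y^{-m}$ for $z>y$. We may therefore take $b=d_Ie^{-\kappa I}y^{-m}(\ell(I)-\ell(M))$.

Since $\partial_S(H_I-H_S)=(\kappa S-1)H_{SS}$, it remains to show that
\begin{equation}\label{sign}
\int_{I/a}^S(1-\kappa s)s^{-m-2}\xi(se^{\kappa I})\,ds
\end{equation}
has the sign of $S-I/a$. This is clear if $\kappa\le0$. It is also clear if $S<I/a$, because $\kappa I/a<1$. Suppose then that $\kappa>0$ and $S>I/a$.

If $\kappa I/a<m/(m+1)$, the function $S\mapsto\int_{I/a}^S(1-\kappa s)s^{-m-2}ds$ first increases and then decreases to a positive limit, so it is positive. As $\xi$ is nonincreasing and positive near $y$, the integral \eqref{sign} is positive too.

If $\kappa I/a\ge m/(m+1)$, then
\[
\kappa(M-I)\le a\Big(\tau-\frac m{m+1}\Big)=\frac{a\tau(1-\tau)}{1-\tau+a\tau}<1-\tau.
\]
Wherever $\xi(se^{\kappa I})>0$ we thus have $\kappa s<\tau e^{\kappa(M-I)}<\tau e^{1-\tau}\le1$. Again \eqref{sign} is positive.
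\end{proof}

\begin{theorem}\label{weak}
Every solution of \eqref{M1} that satisfies \eqref{new} converges uniformly to $(\hat S,\hat I)$. In particular, there is $C_\Omega>0$, depending only on $\Omega$, such that the EE is globally stable whenever
\[
\chi<\frac{(r-1)d_S+d_I}{C_\Omega N\big(1+(\beta^*/d_I)^{n/2}\big)}.
\]
\end{theorem}

\begin{proof}
By \eqref{new} there is $M_1<M$ with $I\le M_1$ for large $t$. From \eqref{id}, Lemma \ref{entropy} and LaSalle's principle, every limit point has $\nabla I=0$ and $aS=I$. Conservation of $N$ identifies it as \eqref{EE}. For the last assertion, compare $I_t\le d_I\Delta I+\beta^*I$ with the heat equation over a time interval of length $1/\beta^*$. The $L^1$--$L^\infty$ estimate for the Neumann heat semigroup gives $\|I(\cdot,t)\|_\infty\le C_\Omega N(1+(\beta^*/d_I)^{n/2})$ for $t\ge1/\beta^*$.
\end{proof}

At the linear level no restriction on $\chi$ is needed. The argument is in the spirit of Popov's frequency criterion.

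\begin{proposition}\label{lin}
For every $\chi>0$, the linearization of \eqref{M1} at $(\hat S,\hat I)$, restricted to perturbations of zero total mass, has no eigenvalue with nonnegative real part.
\end{proposition}

\begin{proof}
Suppose that $\operatorname{Re}\lambda\ge0$, $\operatorname{Im}\lambda\ge0$, $\io(u+v)=0$, and
\[
\lambda u=d_S\Delta u+\chi\hat S\Delta v-g,\qquad \lambda v=d_I\Delta v+g,\qquad g=\frac{a\gamma}r(au-v),
\]
with Neumann conditions. In an orthonormal basis of Neumann eigenfunctions, $(au-v)_i=-G_ig_i$, where
\[
G_i=\frac{r(\lambda+d_*\mu_i)}{(\lambda+d_S\mu_i)(\lambda+d_I\mu_i)},\qquad d_*=\frac{d_S+ad_I+\chi\hat I}r\ge\min\{d_S,d_I\}.
\]
(If $\lambda=0$, then $g_0=0$ and we omit $i=0$.) Hence $\io\frac r{a\gamma}|g|^2+\sum_iG_i|g_i|^2=0$. For real $\lambda$ all $G_i$ are positive. If $\operatorname{Im}\lambda>0$, the three factors in $G_i$ have arguments in $(0,\pi/2]$, and that of the numerator does not exceed the larger of the other two. So all $G_i$ have negative imaginary part. In both cases $g=0$, and the equations and the mass constraint give $u=v=0$.
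\end{proof}

\section{Global Stability of EE for Arbitrary $\chi$}

In this section $\beta$ and $\gamma$ are constants. As in the classical chemorepulsion system \cite{CLM}, we cancel the cross-diffusion by adding a gradient term to the Lyapunov functional. Here the appropriate term is $\io|\nabla w|^2$ with $w=\ln I$. We first control its evolution under diffusion.

\begin{lemma}\label{Jlem}
There is $K_\Omega>0$, depending only on $\Omega$, with the following property. If $n=1$ or $d_I\ge K_\Omega\beta$, then every solution of \eqref{M1} or \eqref{M2} satisfies
\[
J(t):=\io\Delta w\,(\Delta w+|\nabla w|^2)\ge0\quad\text{for all large }t.
\]
\end{lemma}

\begin{proof}
For $n=1$ we have $\io w_{xx}w_x^2=0$. In general $\sqrt{\mu_1}\|\nabla w\|_2\le\|\Delta w\|_2$, so it suffices to show that $\|\nabla w\|_\infty\le\sqrt{\mu_1}$ for large $t$.

The function $u(\cdot,t)=e^{\gamma t/d_I}I(\cdot,t/d_I)$ solves $u_t=\Delta u+bu$ with $0\le b\le b_0:=\beta/d_I$. Let $b_0\le1$ and $t,T\ge1$. The standard bounds for the Neumann heat semigroup and Duhamel's formula give
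\begin{gather*}
\|u(t)\|_\infty\le C\|u(t-1)\|_1\le C\|u(t)\|_1,\qquad u(t+T)\ge e^{T\Delta}u(t)\ge C^{-1}\|u(t)\|_1,\\
\|\nabla u(t+T)\|_\infty\le C(e^{-\mu_1T}+b_0e^T)\|u(t)\|_\infty,
\end{gather*}
with $C=C(\Omega)$. Thus $\|\nabla\ln u(t+T)\|_\infty\le C^3(e^{-\mu_1T}+b_0e^T)$. Choose $T$ large and then $b_0$ small.
\end{proof}

Let $\delta=D/\chi$ and $\Theta_s=Se^s+I+\delta s$. We define
\[
k(S,I)=\beta\int_0^\infty\frac{1-e^{-s}}{\Theta_s^2}\,ds,\qquad
F(S,I)=\beta\int_0^\infty\frac{e^{-s}}{\Theta_s}\,ds-\int_1^Ik(\sigma/a,\sigma)\,d\sigma,
\]
and
\[
\mathcal E=\io\Big(F(S,I)+\frac\chi2|\nabla\ln I|^2\Big).
\]

\begin{lemma}\label{lyap}
Solutions of \eqref{M1} satisfy $\frac d{dt}\mathcal E=-\chi d_IJ-\mathcal D$, where
\begin{align*}
\mathcal D={}&\io d_SF_{SS}|\nabla S|^2+\io\Big(d_IF_{II}+\chi SF_{SI}+\frac{\chi\beta S}{I(S+I)^2}\Big)|\nabla I|^2\\
&+\io\gamma\varphi\,\big(k(I/a,I)-k(S,I)\big).
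\end{align*}
Moreover $\mathcal D\ge0$, with equality only if $S$ and $I$ are constants with $aS=I$.
\end{lemma}

\begin{proof}
The function $k$ is strictly decreasing in each variable. Hence $F_{II}>0$, and
\begin{equation}\label{Fder}
F_{SS}=2\beta\int_0^\infty\frac{e^s\,ds}{\Theta_s^3}\ \ge\ F_{SI}=2\beta\int_0^\infty\frac{ds}{\Theta_s^3}>0.
\end{equation}
Also $F_S-F_I=k(I/a,I)-k(S,I)$, which has the sign of $\varphi$. This proves the assertions on $\mathcal D$. By the choice of $\delta$,
\[
DF_{SI}+\chi SF_{SS}=2\chi\beta\int_0^\infty\frac{\partial_s\Theta_s}{\Theta_s^3}\,ds=\frac{\chi\beta}{(S+I)^2}.
\]
On the other hand, $w_t=d_I(\Delta w+|\nabla w|^2)+\beta S/(S+I)-\gamma$ yields
\[
\frac d{dt}\,\frac\chi2\io|\nabla w|^2=-\chi d_IJ+\io\frac{\chi\beta}{(S+I)^2}\Big(\nabla S\cdot\nabla I-\frac SI|\nabla I|^2\Big).
\]
When this is added to \eqref{id} with $H=F$, the terms in $\nabla S\cdot\nabla I$ cancel.
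\end{proof}

\begin{theorem}\label{hom}
Let $\beta>\gamma$ be positive constants, and suppose that $n=1$ or $d_I\ge K_\Omega\beta$. Then the EE of \eqref{M1} is globally stable for all $\chi,d_S,N>0$.
\end{theorem}

\begin{proof}
Lemmas \ref{Jlem} and \ref{lyap} give $\frac d{dt}\mathcal E\le-\mathcal D$ for large $t$. By LaSalle's principle and conservation of $N$, the only limit point is \eqref{EE}.
\end{proof}

\section{Construction of a Resonant Environment}

In this section and the next, $n\ge2$ and $p\in(n,\infty)$ is fixed. A \emph{density} is a positive function $\rho\in C(\Ob)$. Let $0=\lambda_0(\rho)<\lambda_1(\rho)\le\cdots$ be the eigenvalues of
\begin{equation}\label{eig}
-\Delta\Phi=\lambda\rho\Phi\ \text{ in }\Omega,\qquad\partial_\nu\Phi=0\ \text{ on }\partial\Omega.
\end{equation}
Let $\mathcal M$ be the set of densities for which both $1$ and $4$ are simple eigenvalues. For $\rho\in\mathcal M$ and $j=0,1,2$, let $\Phi_j$ be a real eigenfunction for the eigenvalue $j^2$, with $\io\rho\Phi_j^2=1$. We set
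\begin{gather}
T=\io\rho\Phi_1\nabla\Phi_1\cdot\nabla\Phi_2,\qquad B=T+2\io\rho\Phi_2|\nabla\Phi_1|^2,\qquad R=\io\rho^2\Phi_1^2\Phi_2,\nonumber\\
b_2=\frac Rr-\frac T2,\qquad b_1=-4b_2-B.\label{bdef}
\end{gather}
The numbers $b_1,b_2$ will be the coupling coefficients of the two resonant modes. Our aim is to arrange that $b_1b_2>0$ and that no other resonance occurs.

We use three standard facts; see \cite{Kato} for the perturbation theory.
\begin{itemize}
\item[(P1)] Suppose that densities with common positive upper and lower bounds converge weakly-$*$ in $L^\infty$ to a density $\rho$. Then each eigenvalue converges. If its limit is simple, the normalized eigenfunctions converge in $C^1(\Ob)$ up to sign. This follows from the min-max principle, Rellich's theorem and $W^{2,p}$ estimates.
\item[(P2)] Let $\mu>0$ be an eigenvalue for $\rho$, with eigenspace $E(\mu)$. The eigenvalues for $\rho+\psi$ near $\mu$ are $\mu(1-\sigma_i+O(\|\psi\|_\infty^2))$, where the $\sigma_i$ are the eigenvalues of the form $\io\psi\Phi^2$ relative to $\io\rho\Phi^2$ on $E(\mu)$. A simple eigenvalue and its eigenfunction depend analytically on $\rho\in C(\Ob)$.
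\item[(P3)] An eigenfunction cannot vanish on a nonempty open set.
\end{itemize}

For $\rho\in\mathcal M$ the functions $\Phi_1^2$ and $\Phi_2^2$ are linearly independent, since otherwise $\Phi_1$ and $\Phi_2$ would be proportional on a ball. Choose $\psi_1,\psi_2\in C_c^\infty(\Omega)$ with $\io\psi_i\Phi_j^2=\delta_{ij}$. By (P2) and the implicit function theorem, for each small $\psi\in C(\Ob)$ there are small numbers $s_1,s_2$, analytic in $\psi$, such that
\begin{equation}\label{corr}
\rho[\psi]:=\rho+\psi+s_1\psi_1+s_2\psi_2\in\mathcal M,\qquad s_i=-\io\psi\Phi_i^2+O(\|\psi\|_\infty^2).
\end{equation}
Taking $\rho+\psi$ smooth, we see that every $\rho\in\mathcal M\cap C^k(\Ob)$ is a $C^k$ limit of smooth elements of $\mathcal M$.

As in the theory of generic spectra \cite{Uh}, we need to move different eigenvalues independently. We obtain this from a lack of smoothness. For $k\ge1$, call a function \emph{$k$-rough} if it lies in $C^k(\Ob)$ but is not $C^{k,1/2}$ on any ball. Fix a $k$-rough function $\eta_k$, for example a $k$-fold primitive in $x_1$ of a continuous function that is $\frac12$-H\"older on no interval. Let $\mathcal Q(\mu)$ be the span of the products $\Phi\tilde\Phi$ with $\Phi,\tilde\Phi\in E(\mu)$.

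\begin{lemma}\label{rough}
Let $\rho$ be a $k$-rough density and $\Sigma$ a finite set of its positive eigenvalues. For each $\mu\in\Sigma$ prescribe a linear functional on $\mathcal Q(\mu)$. Then there is a single $\psi\in C_c^\infty(\Omega)$ such that all these functionals are given by $q\mapsto\io\psi q$.
\end{lemma}

\begin{proof}
It suffices to show that the finite-dimensional spaces $\mathcal Q(\mu)$ form a direct sum. Suppose $\sum_\mu q_\mu=0$ with $q_\mu\in\mathcal Q(\mu)$. Eigenfunctions are locally $C^{k+1,1/2}$, and
\[
\Delta(\Phi\tilde\Phi)=2\nabla\Phi\cdot\nabla\tilde\Phi-2\mu\rho\Phi\tilde\Phi\quad\text{for }\Phi,\tilde\Phi\in E(\mu).
\]
So $\rho\sum\mu q_\mu$ is locally $C^{k,1/2}$, as is $\sum\mu q_\mu$. Roughness of $\rho$ forces $\sum\mu q_\mu=0$. By iteration $\sum\mu^lq_\mu=0$ for all $l\ge0$, and therefore every $q_\mu$ vanishes.
\end{proof}

\begin{lemma}\label{nonempty}
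The set $\mathcal M$ contains a smooth density.
\end{lemma}

\begin{proof}
Fix $k$ with $\lambda_k(1)>4\lambda_1(1)$. We first find a smooth density with the opposite inequality. Take disjoint balls $\Omega_0,\dots,\Omega_k\subset\Omega$ with centers $x^i$. Choose smooth $f_{i,\delta}\ge0$, supported within distance $\delta$ of $x^i$ and normalized by
\[
\max\Big\{\io f_{i,\delta}u^2:\ u\in H_0^1(\Omega_i),\ \|\nabla u\|_2=1\Big\}=1.
\]
Put $\rho_\delta=\delta+\sum_if_{i,\delta}$. The $k+1$ maximizers show that $\lambda_k(\rho_\delta)\le1$.

Now let $\io u_\delta=0$ and $\|\nabla u_\delta\|_2=1$, with $u_\delta\rightharpoonup u$ in $H^1$ along a sequence $\delta\to0$. Points have zero capacity because $n\ge2$. So for each $\eta>0$ there is $v$, vanishing near all the $x^i$, with $\|u-v\|_{H^1}<\eta$. Fix cutoffs $\zeta_i\in C_c^\infty(\Omega_i;[0,1])$ equal to $1$ near $x^i$. Since $u_\delta\to u$ in $L^2$ and $\limsup\|\nabla(u_\delta-u)\|_2\le1$,
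\[
\limsup\io\rho_\delta u_\delta^2\le\limsup\sum_i\|\nabla(\zeta_i(u_\delta-v))\|_2^2\le(1+C\eta)^2.
\]
The max-min principle gives $\liminf\lambda_1(\rho_\delta)\ge1$. Thus $\lambda_k(\rho_\delta)<4\lambda_1(\rho_\delta)$ for small $\delta$.

Add a small nonzero multiple of $\eta_1$ to the segment joining $1$ and $\rho_\delta$. On the translated segment there is a $1$-rough $\rho$ with $\lambda_k(\rho)=4\mu$, where $\mu=\lambda_1(\rho)$. A suitable multiple of a point evaluation on $\mathcal Q(\mu)$ induces on $E(\mu)$ a form with eigenvalues $1,0,\dots,0$. By Lemma \ref{rough} there is a smooth $\psi'$ that induces this form on $E(\mu)$ and the zero form on $E(4\mu)$. Choose $\psi''$ likewise, with the roles of $\mu$ and $4\mu$ exchanged.

For small $t>0$ and $\sigma\in[\frac12,2]$, the density $\rho+t(\psi'+\sigma\psi'')$ has simple eigenvalues $\mu(1-t+O(t^2))$ and $4\mu(1-\sigma t+O(t^2))$, continuous in $\sigma$. Their ratio is $4$ for some $\sigma$, and a constant multiple of this density lies in $\mathcal M$. Finally we smooth it by \eqref{corr}.
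\end{proof}

If $B=0$, then $b_1b_2=-4b_2^2\le0$. This always happens in dimension one, where $B=-\frac12\io((\Phi_1')^2\Phi_2')'=0$. The next lemma therefore uses oscillations in two directions.

\begin{lemma}\label{Bne}
There is a smooth $\rho\in\mathcal M$ with $B\ne0$.
\end{lemma}

\begin{proof}
Start from a smooth $\rho\in\mathcal M$, and choose $\zeta\in C_c^\infty(\Omega)$ with $\io\zeta^3\Phi_1^2\Phi_2\ne0$. For $h(y)=\cos y_1+\cos y_2+\cos(y_1+y_2)$, the mean value of $-|\nabla h|^2\Delta h$ is $1$. Put
\[
h_\delta(x)=\delta^2\zeta(x)h(x/\delta),\qquad\psi=-\Delta h_\delta.
\]
As $\delta\to0$, the function $\psi$ stays bounded and tends weakly to zero. For fixed $\delta$ expand
\[
\rho[t\psi]=\rho+t\psi+\sum_{i\ge1}t^i\sigma^{(i)},\qquad\sigma^{(i)}\in\operatorname{span}\{\psi_1,\psi_2\}.
\]
Expand the eigenfunctions as $\sum_{i\ge0}t^i\Phi_k^{(i)}$ for $k=1,2$, with $\Phi_k^{(0)}=\Phi_k$ and $\io\rho\Phi_k\Phi_k^{(i)}=0$ for $i\ge1$. This change of normalization does not affect whether $B$ vanishes.

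For $i\ge1$, the triple $(\Phi_1^{(i)},\Phi_2^{(i)},\sigma^{(i)})$ solves
\begin{equation}\label{linp}
(-\Delta-k^2\rho)u_k-k^2\sigma\Phi_k=g_k,\quad\partial_\nu u_k=0,\quad\io\rho\Phi_ku_k=0\qquad(k=1,2),
\end{equation}
with $g_k=k^2\big(\psi\Phi_k^{(i-1)}+\sum_{0<l<i}\sigma^{(l)}\Phi_k^{(i-l)}\big)$. Problem \eqref{linp}, with $\sigma\in\operatorname{span}\{\psi_1,\psi_2\}$, is uniquely solvable. Its solution operator is independent of $\delta$, and is bounded from $L^p$ to $W^{2,p}$ and from $(W^{1,p'})^*$ to $W^{1,p}$. In particular, it takes weakly null sequences in $L^p$ to null sequences in $C^1(\Ob)$.

Up to an $O(\delta^2)$ multiple of $\Phi_k$, the difference $\Phi_k^{(1)}-k^2h_\delta\Phi_k$ solves \eqref{linp} with $g_k=2k^2\nabla h_\delta\cdot\nabla\Phi_k$. This datum is $O(\delta^2)$ in $(W^{1,p'})^*$, and $g_k/\delta\rightharpoonup0$ in $L^p$. Hence, uniformly on $\Ob$,
\[
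\sigma^{(1)},\ \Phi_k^{(1)}=O(\delta^2),\qquad\nabla\Phi_k^{(1)}=k^2\Phi_k\nabla h_\delta+o(\delta).
\]
For $i=2$ the data are $O(\delta^2)$ in $L^\infty$. So $\sigma^{(2)}=O(\delta^2)$, and $\delta^{-2}\Phi_k^{(2)}$ is precompact in $C^1(\Ob)$. For $i=3$ it follows that $g_k/\delta^2\rightharpoonup0$. So $\sigma^{(3)}$ and $\Phi_k^{(3)}$ are $o(\delta^2)$ in $C^1(\Ob)$.

Consider now the coefficient of $t^3$ in $B$. The terms without the factor $\psi$ are $o(\delta^2)$. So are the terms containing $\psi$ and one $\Phi_k^{(2)}$, by precompactness and $\psi\rightharpoonup0$. The remaining terms contain $\psi$ and two factors $\Phi_k^{(1)}$, and they are $O(\delta^3)$ unless both of these factors are differentiated. The coefficient is therefore
\begin{align*}
\io\psi\big(\Phi_1\nabla\Phi_1^{(1)}\cdot\nabla\Phi_2^{(1)}+2\Phi_2|\nabla\Phi_1^{(1)}|^2\big)+o(\delta^2)
&=6\io\psi|\nabla h_\delta|^2\Phi_1^2\Phi_2+o(\delta^2)\\
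&=6\delta^2\io\zeta^3\Phi_1^2\Phi_2+o(\delta^2).
\end{align*}
For small $\delta$ this is nonzero, so $B$ does not vanish identically along $\rho[t\psi]$.
\end{proof}

\begin{proposition}\label{env}
For every $r>1$ there is a smooth $\rho\in\mathcal M$ such that $b_1b_2>0$ and, for every integer $j\ge3$, the number $j^2$ is not an eigenvalue of \eqref{eig}.
\end{proposition}

\begin{proof}
Take $\rho$ from Lemma \ref{Bne}. Since $R$ contains $\rho^2$, rapid oscillations can change $R$ while leaving $T$ and $B$ almost unchanged. Let
\[
\rho^\delta=\rho\,\big(1+\zeta(x)h(x_1/\delta)\big),
\]
where $\zeta\in C_c^\infty(\Omega;[0,1])$ and $h>-1$ is smooth and periodic with mean zero. The mean $\overline{h^2}$ can be any nonnegative number.

For $\rho+s\psi_1$, the ratio of our two eigenvalues is $4(1+s+O(s^2))$. By (P1) and the intermediate value theorem there are $s_\delta\to0$ and $c_\delta\to1$ with $c_\delta(\rho^\delta+s_\delta\psi_1)\in\mathcal M$. Along these densities $T$ and $B$ tend to their values at $\rho$, whereas $R$ tends to
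\[
R(\rho)+\overline{h^2}\io\rho^2\zeta^2\Phi_1^2\Phi_2.
\]
By (P3) and $\io\rho\Phi_2=0$, the function $\Phi_1^2\Phi_2$ takes both signs. So this limit can be any real number. We choose it so that $b_2\to-B/8$. Then $b_1\to-B/2$ by \eqref{bdef}. Hence the set $\mathcal O$ of smooth $\rho\in\mathcal M$ with $b_1b_2>0$ is nonempty.

The set $\mathcal O$ is locally closed in $C^\infty(\Ob)$, so it is a Baire space. For $j\ge3$ let $\mathcal O_j$ be the relatively open subset on which $j^2$ is not an eigenvalue. It remains to show that $\mathcal O_j$ is dense.

Given $\rho\in\mathcal O$ and $k\ge1$, the density $\rho'=\rho[t\eta_k]$ is $k$-rough and $C^k$-close to $\rho$ for small $t\ne0$. Suppose that $j^2$ is an eigenvalue for $\rho'$. Lemma \ref{rough} gives a smooth $\psi$ that annihilates $\mathcal Q(1)$ and $\mathcal Q(4)$, and satisfies $\io\psi q=\io\rho'q$ on $\mathcal Q(j^2)$. Then $\rho'[s\psi]=\rho'+s\psi+O(s^2)$, and all its eigenvalues near $j^2$ have the form $j^2(1-s+O(s^2))$. These differ from $j^2$ for small $s\ne0$. In either case, smoothing by \eqref{corr} produces elements of $\mathcal O_j$ arbitrarily $C^k$-close to $\rho$.
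\end{proof}

\section{Periodic Solutions for Large $\chi$}

Fix $\rho$ as in Proposition \ref{env}, and let
\begin{equation}\label{gam}
c=1/\rho,\qquad\gamma=rc/a,\qquad\beta=r\gamma.
\end{equation}
Fix also $d_S,d_I,N>0$. With an unknown $\vartheta\in\mathbb R$, we substitute
\begin{equation}\label{scale}
\ep=(\chi\hat I)^{-1/2},\quad s=\frac{(1+\ep\vartheta)t}{\ep},\quad S=\hat S(1+\ep U-a\ep^2V),\quad I=\hat I(1+\ep^2V).
\end{equation}
Then $S+I=\hat S(r+\ep U)$, so the total population is $N$ exactly when $\io U=0$. For $Z=(U,V)$, the equations for $S+I$ and $I$ become
\begin{equation}\label{resc}
Z_s+\mathcal L_\ep Z=\ep\big(\mathcal N_\ep(Z)-\vartheta Z_s\big),\qquad\partial_\nu U=\partial_\nu V=0,
\end{equation}
where
\begin{align*}
\mathcal L_\ep Z&=\big(-\Delta V-\ep d_S\Delta U,\ -cU+\ep rcV-\ep d_I\Delta V\big),\\
\mathcal N_\ep(Z)&=\Big(\nabla\cdot\big((U-a\ep V)\nabla V\big)+\ep a(d_I-d_S)\Delta V,\ -\frac{c(U-r\ep V)^2}{r+\ep U}\Big).
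\end{align*}
We look for solutions of period $2\pi$ in $s$.

For $j\in\mathbb Z$ put $\jj=1+|j|$ and $L_{\ep,j}=ij+\mathcal L_\ep$. For $q\in\{2,p\}$ we use the complex spaces
\begin{align*}
X_q&=\{(U,V)\in W^{1,q}\times W^{2,q}:\ \textstyle\io U=0,\ \partial_\nu V=0\},\\
Y_q&=\{(f,g)\in L^q\times W^{1,q}:\ \textstyle\io f=0\}.
\end{align*}
The domain of $L_{\ep,j}$ is $X^\nu=\{(U,V)\in X_p:U\in W^{2,p},\ \partial_\nu U=0\}$.

\begin{lemma}\label{apriori}
There are $C,m\ge1$ such that, if $0<\ep\le1$, $j\in\mathbb Z$, $Z\in X^\nu$ and $L_{\ep,j}Z=\ep H$ with $H\in Y_p$, then
\begin{align}
\|Z\|_{X_2}^2+j^2\|Z\|_{Y_2}^2&\le C\big(\|Z\|_{Y_2}^2+\|H\|_{Y_2}\|Z\|_{Y_2}+\ep^2\|H\|_{Y_2}^2\big),\label{E2}\\
\|Z\|_{X_p}+|j|\,\|Z\|_{Y_p}&\le C\big(\|L_{\ep,j}Z\|_{Y_p}+\jj^m\|Z\|_{Y_2}\big).\label{Ep}
\end{align}
\end{lemma}

\begin{proof}
Write $H=(f,g)$. Testing the two equations with $c\bar U$ and $-\Delta\bar V$ gives
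\begin{multline*}
ij\io(c|U|^2+|\nabla V|^2)+2i\operatorname{Im}\io cU\Delta\bar V+\ep d_S\io\nabla U\cdot\nabla(c\bar U)\\
+\ep d_I\io|\Delta V|^2+\ep r\io\nabla(cV)\cdot\nabla\bar V=\ep\io(cf\bar U+\nabla g\cdot\nabla\bar V).
\end{multline*}
The real part, divided by $\ep$, yields $\|Z\|_{X_2}^2\le C(\|Z\|_{Y_2}+\|H\|_{Y_2})\|Z\|_{Y_2}$. Next add the second equation tested with $\bar V$, and take imaginary parts. This yields $|j|\,\|Z\|_{Y_2}\le C(\|Z\|_{X_2}+\ep\|H\|_{Y_2})$, and \eqref{E2} follows.

For \eqref{Ep}, set $\tilde f=-\Delta(V+\ep d_SU)$ and $\tilde g=-cU-\ep d_I\Delta V$. Then
\[
\|(\tilde f,\tilde g)\|_{Y_p}\le\|L_{\ep,j}Z\|_{Y_p}+C\jj\|Z\|_{Y_p}.
\]
Eliminating $\Delta V$ gives
\[
U=\mathcal T_\ep\big(\rho(\ep d_I\tilde f-\tilde g)\big),\qquad\mathcal T_\ep=(1-\ep^2d_Sd_I\rho\Delta)^{-1},
\]
with Neumann conditions. By the usual resolvent estimates \cite[Section 3.1]{Lun}, $\mathcal T_\ep$ is uniformly bounded on $L^p$ and on $W_\nu^{2,p}=\{u\in W^{2,p}:\partial_\nu u=0\}$. Its norm from $L^p$ to $W^{l,p}$ is $O(\ep^{-l})$ for $l=1,2$. Since $[L^p,W_\nu^{2,p}]_{1/2}=W^{1,p}$ \cite{See}, its norm from $W^{1,p}$ to $W^{l,p}$ is $O(\ep^{1-l})$. Hence
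\[
\|U\|_{W^{1,p}}+\ep\|U\|_{W^{2,p}}\le C\|(\tilde f,\tilde g)\|_{Y_p}.
\]
Together with the $W^{2,p}$ estimate for $V+\ep d_SU$, this shows that
\[
\|Z\|_{X_p}\le C\big(\|L_{\ep,j}Z\|_{Y_p}+\jj\|Z\|_{Y_p}\big).
\]
The Gagliardo--Nirenberg inequality gives $\|Z\|_{Y_p}\le C\|Z\|_{X_p}^{1-1/m}\|Z\|_{Y_2}^{1/m}$ for some $m>1$. Young's inequality now proves \eqref{Ep}.
\end{proof}

Let $\mathcal Y$ and $\mathcal X$ be the Banach spaces of real series $H=\sum H_je^{ijs}$ and $Z=\sum Z_je^{ijs}$ with the norms
\begin{align*}
\|H\|_{\mathcal Y}&=\sum_j\big(\|H_j\|_{Y_p}+\jj^m\|H_j\|_{Y_2}\big),\\
\|Z\|_{\mathcal X}&=\sum_j\big(\|Z_j\|_{X_p}+\jj^m\|Z_j\|_{X_2}\big)+\|Z_s\|_{\mathcal Y}.
\end{align*}
For $|j|\le2$ write $\Phi_j=\Phi_{|j|}$, and put
\begin{gather*}
\mathbf e_j=(ij\rho\Phi_j,\Phi_j),\qquad\Gamma_j=\io(r+Dj^2\rho^2)\Phi_j^2>0,\\
K_{0,j}(f,g)=\frac{\mathbf e_j}{\Gamma_j}\io\Big(\frac f{ij}+\rho g\Big)\Phi_j.
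\end{gather*}
The term $f/(ij)$ is omitted when $j=0$. For $|j|\ge3$ put $K_{0,j}=0$.

\begin{lemma}\label{conv}
For small $\ep>0$, all $j\in\mathbb Z$ and all $H\in Y_p$, the equation $L_{\ep,j}Z=\ep H$ has a unique solution $Z=K_{\ep,j}H\in X^\nu$. The operators $K_\ep H=\sum(K_{\ep,j}H_j)e^{ijs}$ are bounded from $\mathcal Y$ to $\mathcal X$, and converge to $K_0$ in operator norm as $\ep\to0$.
\end{lemma}

\begin{proof}
Consider sequences with $\ep_k\to0$ and $L_{\ep_k,j_k}Z_k=\ep_kH_k$, where $Z_k=(U_k,V_k)$ and $H_k=(f_k,g_k)$ are bounded in $Y_2$. We claim that
\begin{equation}\label{claim}
Z_k-K_{0,j_k}H_k\to0\quad\text{in }Y_2.
\end{equation}
It suffices to prove this along subsequences. If $|j_k|\to\infty$, it follows from \eqref{E2}. Otherwise we may assume that $j_k=j$. By \eqref{E2} we may also assume that $Z_k\to Z=(U,V)$ weakly in $X_2$ and strongly in $Y_2$. The limit satisfies $U=ij\rho V$, $-\Delta V=j^2\rho V$ and $\partial_\nu V=0$. By Proposition \ref{env}, $Z=0$ if $|j|\ge3$, and $Z=A\mathbf e_j$ for some $A\in\mathbb C$ if $|j|\le2$.

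In the latter case we test the first equation with $\Phi_j/(ij)$ and the second with $\rho\Phi_j$, and add. For $j=0$ we use only the second equation, together with $\io U_k=0$. The terms without $\ep_k$ cancel, and division by $\ep_k$ leaves
\[
r\io V_k\Phi_j-d_I\io\rho\Phi_j\Delta V_k-ijd_S\io\rho U_k\Phi_j=\io\Big(\frac{f_k}{ij}+\rho g_k\Big)\Phi_j.
\]
The left side tends to $\Gamma_jA$. This proves \eqref{claim}.

By \eqref{claim}, there are no such sequences with $\|Z_k\|_{Y_2}=1$ and $\|H_k\|_{Y_2}\to0$. So $\|Z\|_{Y_2}\le C\|H\|_{Y_2}$ for small $\ep$, uniformly in $j$, and $L_{\ep,j}$ is injective. As a map from $X^\nu$ to $\{(f,g)\in L^p\times L^p:\io f=0\}$, it is a compact perturbation of the triangular isomorphism $(U,V)\mapsto(-\Delta V-\ep d_S\Delta U,\,V-\ep d_I\Delta V)$. Hence it is bijective. Applying \eqref{claim} again, we get
\begin{equation}\label{Y2}
\|(K_{\ep,j}-K_{0,j})H\|_{Y_2}\le o(1)\|H\|_{Y_2}\quad\text{uniformly in }j\text{ and }H.
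\end{equation}

For $|j|\ge3$ and $Z=K_{\ep,j}H$, Lemma \ref{apriori} and \eqref{Y2} give
\begin{align*}
\|Z\|_{X_2}+|j|\,\|Z\|_{Y_2}&\le o(1)\|H\|_{Y_2},\\
\|Z\|_{X_p}+|j|\,\|Z\|_{Y_p}&\le C\ep\|H\|_{Y_p}+o(1)\jj^m\|H\|_{Y_2}.
\end{align*}
For $|j|\le2$ and $\|H\|_{Y_p}\le1$, write $K_{0,j}H=A\mathbf e_j$ with $|A|\le C$. Smooth functions with zero normal derivative are dense in $W^{1,p}$. So for each $\eta>0$ there is a smooth $\tilde{\mathbf e}\in X^\nu$ with $\|\tilde{\mathbf e}-\mathbf e_j\|_{X_p}<\eta$. Since $(ij+\mathcal L_0)\mathbf e_j=0$, we have $\|L_{\ep,j}\tilde{\mathbf e}\|_{Y_p}\le C\eta+o(1)$. Applying \eqref{Ep} to $K_{\ep,j}H-A\tilde{\mathbf e}$ and using \eqref{Y2}, we find
\[
\|(K_{\ep,j}-K_{0,j})H\|_{X_p}\le C\eta+o(1).
\]
As $\eta$ is arbitrary, summation over $j$ completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{per}
Let $\Omega\subset\mathbb R^n$, $n\ge2$, be any smooth bounded domain, and let $r>1$. There is a positive $\gamma\in C^\infty(\Ob)$ with the following property. For all $d_S,d_I,N>0$ there is $\chi_1>0$ such that, for every $\chi\ge\chi_1$, system \eqref{M1} with $\beta=r\gamma$ has a positive classical solution of total population $N$ that is periodic and nonconstant in time. Its period is $2\pi(\chi\hat I)^{-1/2}(1+o(1))$ as $\chi\to\infty$. In particular, the EE is not globally stable for any $\chi\ge\chi_1$.
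\end{theorem}

\begin{proof}
We take $\gamma$ from \eqref{gam}. For $(Z,\vartheta)\in\mathcal X\times\mathbb R$ we solve
\begin{equation}\label{fix}
Z-K_\ep\big(\mathcal N_\ep(Z)-\vartheta Z_s\big)=0,\qquad\operatorname{Im}\io\rho\Phi_1V_1=0,
\end{equation}
where $V_1$ is the coefficient of $e^{is}$ in $V$.

Since $p>n\ge2$, the space $W^{1,p}$ is an algebra and $\|uv\|_{H^1}\le C\|u\|_{W^{1,p}}\|v\|_{H^1}$. Also $\langle k+l\rangle^m\le C(\langle k\rangle^m+\langle l\rangle^m)$. So the scalar series with $\sum(\|u_j\|_{W^{1,p}}+\jj^m\|u_j\|_{H^1})<\infty$ form a Banach algebra. For $Z\in\mathcal X$ it contains $U$, $V$ and the components of $\nabla V$. The first component of $\mathcal N_\ep(Z)$ has zero spatial mean, because $\partial_\nu V=0$. Consequently, on each bounded subset of $\mathcal X$ and for small $\ep$, the map $\mathcal N_\ep$ is smooth into $\mathcal Y$ and converges in $C^1$ to
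\[
\mathcal N_0(Z)=\big(\nabla\cdot(U\nabla V),\,-cU^2/r\big).
\]
By Lemma \ref{conv}, the left side of \eqref{fix} converges in $C^1$ on bounded sets as $\ep\to0$. It therefore suffices to find a nondegenerate solution at $\ep=0$.

At $\ep=0$, any solution has the form $Z=\sum_{|j|\le2}A_j\mathbf e_je^{ijs}$ with $A_{-j}=\bar A_j$, and $A_1$ is real. For $j=1,2$ the equations read
\[
(\Gamma_j+2ij\vartheta)A_j=\sum_{k+l=j}A_kA_l\Big(-\frac kj\io\rho\Phi_k\nabla\Phi_l\cdot\nabla\Phi_j+\frac{kl}r\io\rho^2\Phi_k\Phi_l\Phi_j\Big).
\]
The terms with $k=0$ or $l=0$ vanish. What remains is $(k,l)=(-1,2),(2,-1)$ for $j=1$, and $(k,l)=(1,1)$ for $j=2$. By \eqref{bdef},
\begin{equation}\label{amp}
(\Gamma_1+2i\vartheta)A_1=b_1A_1A_2,\qquad(\Gamma_2+4i\vartheta)A_2=b_2A_1^2.
\end{equation}
The equation for $j=0$ gives $A_0$ explicitly in terms of $A_1$ and $A_2$. Since $b_1b_2>0$, we obtain a solution $Z^0$ with
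\[
\vartheta=0,\qquad A_1=\Big(\frac{\Gamma_1\Gamma_2}{b_1b_2}\Big)^{1/2},\qquad A_2=\frac{\Gamma_1}{b_1}.
\]

The derivative of \eqref{fix} at this solution is the identity plus an operator of finite rank. An element of its kernel has its $Z$-component in the range of $K_0$. Its coefficients satisfy the linearization of \eqref{amp}, namely
\[
2i\dot\vartheta=b_1\dot A_2,\qquad\Gamma_2\dot A_2+4i\dot\vartheta\,\Gamma_1/b_1=2b_2A_1\dot A_1,\qquad\dot A_1,\dot\vartheta\in\mathbb R.
\]
Hence $i(2\Gamma_2+4\Gamma_1)\dot\vartheta=2b_1b_2A_1\dot A_1$. This forces $\dot\vartheta=\dot A_1=0$, and then $\dot A_2=\dot A_0=0$. So the derivative is invertible. For every small $\ep>0$, \eqref{fix} has a solution $(Z^\ep,\vartheta^\ep)$, and these solutions tend to $(Z^0,0)$.

The Fourier coefficients of $Z^\ep$ lie in $X^\nu$, and the first equation shows that $\sum\|\Delta U_j\|_p<\infty$. Thus $U,V\in C(\mathbb R;W^{2,p})\cap C^1(\mathbb R;L^p)$ solve \eqref{resc}. These functions and their gradients are H\"older continuous. Schauder theory, applied first to $V$ and then to $U$, shows that the solution is classical. Since $Z^\ep$ is uniformly bounded, \eqref{scale} gives a positive periodic solution of \eqref{M1} for small $\ep$. Its coefficient $V_1$ tends to $A_1\Phi_1\ne0$. So it is nonconstant in time, with minimal period $2\pi\ep/(1+\ep\vartheta^\ep)$.
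\end{proof}

\begin{remark}
In Theorem \ref{per} the rate $d_I$ may be as large as we please. Theorem \ref{hom} therefore fails for nonconstant $\gamma$ in every domain with $n\ge2$, however large $d_I/\beta^*$ is required to be. We make no claim about the stability of the periodic solutions.
\end{remark}

\section{The Model with a Linear Source}

We finally turn to \eqref{M2}, whose constant EE is $(\Lambda,a\Lambda)$. With $F$ as in Section 3, put
\[
P(S,I)=F_S(S,I)-F_S(\Lambda,a\Lambda),\qquad g(I)=\frac{\Lambda\,P(\Lambda,I)}{\min\{I,a\Lambda\}}.
\]
By \eqref{Fder}, $P_S\ge P_I>0$. The function $P(\Lambda,\cdot)$ is increasing and vanishes at $a\Lambda$, so $g$ is increasing and of class $C^1$. The next inequality absorbs the source term.

\begin{lemma}\label{src}
For all $S,I>0$ we have $g(I)\varphi(S,I)\le P(S,I)(S-\Lambda)$.
\end{lemma}

\begin{proof}
Suppose first that $I\le a\Lambda$ and $S+I>r\Lambda$. Then $S>\Lambda$, $\varphi>0$ and $g\le0$. Moreover $P(S,I)\ge P(r\Lambda-I,I)\ge0$, because $P_S\ge P_I>0$. So the left side is nonpositive and the right side is nonnegative. The same conclusion holds if $I\ge a\Lambda$ and $S+I<r\Lambda$, where all four factors have the opposite signs.

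In the remaining cases we show that $g\varphi\le P(\Lambda,I)(S-\Lambda)$, which suffices because $P_S>0$. We use the identity
\[
\frac\Lambda I\varphi-(S-\Lambda)=\frac{S(r\Lambda-S-I)}{S+I}.
\]
If $I\le a\Lambda$ and $S+I\le r\Lambda$, this quantity is nonnegative, and we multiply it by $P(\Lambda,I)\le0$.

If $I\ge a\Lambda$ and $S+I\ge r\Lambda$, then $P(\Lambda,I)\ge0$, and we need $\varphi/a\le S-\Lambda$. For $\varphi\le0$ we have $\varphi/a\le\Lambda\varphi/I\le S-\Lambda$. For $\varphi>0$ we have $\varphi\le aS-I\le a(S-\Lambda)$.
\end{proof}

\begin{theorem}\label{source}
Let $\beta>\gamma$ and $\Lambda$ be positive constants, and suppose that $n=1$ or $d_I\ge K_\Omega\beta$. Then, for all $\chi,d_S>0$, every solution of \eqref{M2} converges uniformly to $\big(\Lambda,\frac{\beta-\gamma}\gamma\Lambda\big)$.
\end{theorem}

\begin{proof}
Let
\[
\tilde{\mathcal E}=\mathcal E+\io\Big(\frac1\gamma\int_1^Ig(\sigma)\,d\sigma-F_S(\Lambda,a\Lambda)(S+I)\Big).
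\]
The computation in Lemma \ref{lyap}, with the source $\Lambda-S$ included, gives
\[
\frac d{dt}\tilde{\mathcal E}=-\chi d_IJ-\mathcal D-\frac{d_I}\gamma\io g'(I)|\nabla I|^2-\io\big[P(S,I)(S-\Lambda)-g(I)\varphi\big].
\]
By Lemmas \ref{Jlem}, \ref{lyap} and \ref{src}, each term on the right is nonpositive for large $t$. By LaSalle's principle, every limit point is a pair of constants with $I=aS$ and $P(S,aS)(S-\Lambda)=0$. Since $S\mapsto P(S,aS)$ is strictly increasing and vanishes at $\Lambda$, the limit point is $(\Lambda,a\Lambda)$.
\end{proof}

\end{document}
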